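# Optimal Contention Resolution for Matchings under Heavy Load

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let each edge $e$ of a graph appear independently with probability $x_e$, so that every vertex has expected degree at most $t$. A $c$-balanced contention resolution scheme picks a matching among the edges that appear, and includes each edge $e$ with probability at least $c\,x_e$. We study the best possible $c$ for all sufficiently large $t$.

We show that (i) for simple graphs the optimum is exactly $1/(t+1)$ when $t$ is an even integer, and is given by an explicit formula up to an error $e^{-\sqrt t}$ otherwise; (ii) on each simple instance, the reciprocal of the optimum exceeds the fractional chromatic index of $x$ by an amount that vanishes as this index grows; and (iii) for multigraphs the optimum is exactly $(1-e^{-3t/2})/(3t/2)$. These are stochastic versions of the fractional theorems of Vizing and Shannon. They also give the optimal constant, up to an additive $O(1)$, in a theorem of Diskin, Erde, Kang and Krivelevich on percolated regular graphs.

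## 1 Introduction

Picture a network of radios joined by unreliable links. In each time slot, every link works with its own probability, and a typical radio finds about $t$ of its links working. A radio can talk to only one partner at a time. We would like to promise every link a fixed share of the slots in which it works.

How large can this share be? If links never fail, Vizing's theorem provides a share of $1/(t+1)$. If they do fail, the number of working links at a radio can fluctuate by about $\sqrt t$. Must we pay for these fluctuations? Does it matter whether two radios can be joined by several links?

These are questions about *contention resolution schemes* (CRSs). Such a scheme receives a random set of elements and keeps a feasible subset, so that each element, when present, is kept with a guaranteed probability. The idea goes back to Feige [8]. Chekuri, Vondrák and Zenklusen [3] developed it into a general rounding method.

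For matchings, most attention has gone to the case $t=1$. There, the work of Karp and Sipser [11] gives an upper bound of $\simeq 0.544$; see Guruganesh and Lee [10]. Bruggmann and Zenklusen [2] found the best monotone scheme for bipartite graphs, and MacRury, Ma and Grammel [12] obtained $0.474$ for general graphs. Nuti and Vondrák [13] reached the Karp–Sipser bound for vanishing probabilities, and $0.509$ for all bipartite graphs. They mention the constraint with a general bound on the expected degrees, but do not pursue it.

For large $t$, the closest work concerns random subgraphs of regular graphs. Diskin, Erde, Kang and Krivelevich [5] delete the vertices of unusually high degree and apply Vizing's theorem to the rest. Read as a CRS, their argument gives a factor of $1/(t+O(\sqrt{t\log t}))$. Diskin, Kang and Lichev [6] show that the Karp–Sipser formula governs the matching number when the degree of the host graph tends to infinity, so that the probabilities vanish. Goel, Kapralov and Khanna [9] find perfect matchings in samples of regular bipartite graphs, at sampling rates that grow with the number of vertices. As far as we know, the optimal factor for arbitrary probabilities had not been determined for any $t>1$.

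### 1.1 Our results

Let $G=(V,E)$ be a finite graph without loops. For $B\subseteq V$, write $E(B)$ for the edges inside $B$ and $\delta(B)$ for the edges leaving $B$. The *load* of $x\in[0,1]^E$ is $\max_u x(\delta(u))$.

**Contention resolution at load $t$.** We know a vector $x$ of load at most $t$, and we observe a set $R$ containing each edge $e$ independently with probability $x_e$. A scheme is a randomized rule choosing a matching $M\subseteq R$. It is *$c$-balanced* if $\Pr[e\in M]\ge c\,x_e$ for all $e$.

Let $c(x)$ be the best factor for the instance $x$. Let $c(t)$ be its infimum over simple graphs with load at most $t$. We address three questions:

(i) What is $c(t)$?

(ii) What is $c(x)$ for a given instance?

(iii) What changes if parallel edges are allowed?

To answer (i), put $k=\lfloor t/2\rfloor$ and
$$\tau(t)=\max\Big\{2k+1,\ t\,\frac{2k+3}{2k+2}\Big\}.$$
Then $t+\frac{t}{t+2}\le\tau(t)\le t+1$, and $\tau(t)=t+1$ when $t$ is an even integer.

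**Theorem 1.** *There is a constant $t_0$ such that $c(t)=1/(t+1)$ for every even integer $t\ge t_0$. For every real $t\ge t_0$,*
$$\frac1{\tau(t)+e^{-\sqrt t}}\le c(t)\le\frac1{\tau(t)}.$$
*In particular, $c(t)\ge 1/(t+1)$ for every integer $t\ge t_0$.*

For (ii) we need the *fractional chromatic index* of a vector $z\ge0$:
$$\chi^*(z)=\max\Big\{\max_u z(\delta(u)),\ \max_{|B|\ge3\text{ odd}}\frac{2z(E(B))}{|B|-1}\Big\}.$$
Edmonds' theorem [7] says that, in any multigraph, $z/D$ is the vector of marginals of a random matching if and only if $\chi^*(z)\le D$. Hence $c(x)\le1/\chi^*(x)$. This bound would apply even if we could use edges outside $R$, yet it is almost attained.

**Theorem 2.** *For every $\epsilon>0$ there is a constant $t_\epsilon$ with the following property. If $G$ is simple and $\chi^*(x)\ge t_\epsilon$, then*
$$\frac1{\chi^*(x)+\epsilon}\le c(x)\le\frac1{\chi^*(x)}.$$

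Our last theorem answers (iii).

**Theorem 3.** *For every sufficiently large real $t$, the infimum of $c(x)$ over multigraphs with load at most $t$ equals $(1-e^{-3t/2})/(3t/2)$.*

In terms of our radios, unreliable links cost nothing in the worst case, provided that $t$ is a large even integer and there are no parallel links. By linearity of expectation, each theorem also bounds a correlation gap. For example, at every large integer load $t$ in a simple graph, and for all weights $w\ge0$, the heaviest matching in $R$ has expected weight at least $\sum_e w_ex_e/(t+1)$.

Our thresholds on $t$ do not depend on the graph. We have not computed them, and our results say nothing new about $t=1$.

### 1.2 Our techniques

By Edmonds' theorem, a $1/D$-balanced scheme amounts to a random vector $z\ge0$, supported on $R$, with $\chi^*(z)\le D$ and $\mathbb E z\ge x$. The indicator vector of $R$ has the right mean, but its degrees can be off by $\sqrt t$.

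To prove Theorem 2, we split the edges into two random halves and let each half cancel the degree errors of the other. The correction solves a linear system determined by one half, and its right-hand side is a centered function of the other half. It is therefore unbiased. At vertices of large expected degree, the expected error that remains is $O(t^{-1/4})$. We then show that odd-set constraints rarely fail.

Theorems 1 and 3 leave no room for even this small loss. We shrink the odd sets that are almost extremal, which are near-cliques or triples, and use the slack available in the rest of the graph. Inside each shrunken set we resolve contention exactly.

Several ingredients are borrowed:

- The leave-one-out use of the Sherman–Morrison formula is familiar from matrix sampling [4].
- Describing a set by the neighborhood of a small sample is an idea of Sapozhenko [14], and union bounds over small cuts are used in [9].
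- Shrinking odd sets and gluing matchings is standard in proofs of Edmonds' theorem [15].
- Our corrections inside near-cliques are a simple form of the gadgets used for fractional decompositions [1].

Throughout, asymptotic notation refers to $t\to\infty$ and is uniform over graphs and vectors. We discard edges with $x_e=0$, write $X_e$ for the indicator of $e\in R$, and write $R[B]$ for the subgraph of $R$ induced by $B$.

### 1.3 Parallels with the theorems of Vizing and Shannon

The edges of a graph of maximum degree $t$ can be split into $t+1$ matchings if the graph is simple [17], and into $\lfloor 3t/2\rfloor$ matchings in general [16]. Choosing one of these matchings at random gives a CRS for $x\in\{0,1\}^E$. Our theorems extend these schemes to arbitrary probabilities, and the classical extremal examples supply the upper bounds.

Suppose that $G$ is simple and $x$ has load at most $t$. Then $2x(E(B))$ is at most $|B|(|B|-1)$ and at most $t|B|$. Use the first bound for $|B|\le2k+1$ and the second for $|B|\ge2k+3$. This gives
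$$\chi^*(x)\le\tau(t).\tag{1}$$
The two terms of $\tau(t)$ are attained by $K_{2k+1}$ with $x\equiv1$ and by $K_{2k+3}$ with $x\equiv t/(2k+2)$. Hence $c(t)\le1/\tau(t)$.

For multigraphs, take a triangle with $m$ parallel edges on each side and $x\equiv t/(2m)$. A matching has at most one edge, so
$$c(x)\cdot\frac{3t}2\le1-\Big(1-\frac t{2m}\Big)^{3m}.$$
Letting $m\to\infty$ gives the upper bound in Theorem 3. It remains to construct the schemes.

## 2 A nearly optimal scheme for every instance

We prove the following stronger form of Theorem 2.

**Theorem 4.** *Fix $\epsilon\in(0,1)$. Let $t$ be sufficiently large, let $G$ be simple, and suppose that $\chi^*(x)\le t$. There is a random vector $z\in[0,2]^E$, determined by $R$ and independent coin flips, which vanishes outside $R$ and satisfies:*

*(a) $\chi^*(z)\le t+\epsilon$;*

*(b) $z(\delta(u))\le\max\{x(\delta(u)),\,2t/3\}$ for every vertex $u$;*

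*(c) $\mathbb E z_e\ge(1-O(t^{-5/4}))\,x_e$ for every edge $e$.*

With $t=\chi^*(x)$, parts (a) and (c) give $c(x)\ge1/(t+2\epsilon)$ for large $t$. Theorem 2 follows.

In this section, implicit constants may depend on $\epsilon$. Set
$$\eta=\epsilon/100,\qquad \gamma=t^{1/4}.$$
Call a vertex $u$ *heavy* if $x(\delta(u))\ge t/2$, and *light* otherwise. For a set of edges $F$, let $\Pr_F$ and $\mathbb E_F$ denote conditioning on $F\subseteq R$. This conditioning replaces the probabilities of the edges in $F$ by $1$.

### 2.1 A linear system for degree corrections

Put $g_u=\gamma$ for heavy $u$ and $g_u=t$ for light $u$. For an edge $e=uv$, let $b_e=\mathbf 1_u+\mathbf 1_v\in\mathbb R^V$. For $H\subseteq E$, define the positive definite matrix
$$N_H=\operatorname{diag}(g)+\sum_{e\in H}b_eb_e^{\mathsf T}.$$

**Lemma 1.** *Fix a vertex $u$ and let $m=N_H^{-1}\mathbf 1_u$. Then:*

1. $\gamma\|m\|_2^2+\sum_{e\in H}(b_e\cdot m)^2\le m_u$;
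2. $\max_v|m_v|=m_u\le 2/(g_u+\deg_H(u))$;
3. $|b_e\cdot N_{H-e}^{-1}\mathbf 1_u|\le2\,|b_e\cdot m|$ *for every $e\in H$.*

*Proof.* We have
$$m_u=m^{\mathsf T}N_Hm=\sum_vg_vm_v^2+\sum_{e\in H}(b_e\cdot m)^2,$$
which gives the first claim and shows that $m_u>0$.

For $v\ne u$, row $v$ of the system reads $(g_v+\deg_H(v))m_v=-\sum_{vw\in H}m_w$. So $|m_v|$ cannot be maximal, and the maximum is attained at $u$. Since $G$ is simple, the edges at $u$ lead to distinct vertices. Using $g_v\ge1$, we get
$$m_u\ge g_um_u^2+\sum_{uv\in H}\big((m_u+m_v)^2+m_v^2\big)\ge\big(g_u+\tfrac12\deg_H(u)\big)m_u^2.$$
This proves the second claim.

Finally, the Sherman–Morrison formula gives
$$b_e^{\mathsf T}N_{H-e}^{-1}=\big(1+b_e^{\mathsf T}N_{H-e}^{-1}b_e\big)\,b_e^{\mathsf T}N_H^{-1},$$
and $0\le b_e^{\mathsf T}N_{H-e}^{-1}b_e\le2/\gamma\le1$. ∎

### 2.2 Balancing the degrees

**The balancing procedure.**

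1. Split $E$ into $E_1,E_2$ by independent fair coins. Let $R_i=R\cap E_i$, and put
$$\xi^i=\sum_{e\in E_i}(x_e-X_e)b_e,\qquad a^i=N_{R_i}^{-1}\xi^{3-i}.$$
2. For $e\in R_i$, put $\hat z_e=1+b_e\cdot a^i$. Let $\tilde z_e$ be the point of $[1-\eta,1+\eta]$ nearest to $\hat z_e$. Both vectors are zero outside $R$.
3. Put $\kappa_u=x(\delta(u))$ for heavy $u$, and $\kappa_u=x(\delta(u))+3\eta t$ for light $u$. Let $\rho_u$ be the largest number in $[0,1]$ with $\rho_u\tilde z(\delta(u))\le\kappa_u$.
4. For each edge $uv$, put $z'_{uv}=\min\{\rho_u,\rho_v\}\,\tilde z_{uv}$.

The output satisfies $z'_e\le1+\eta$ and
$$z'(\delta(u))\le\kappa_u\le\max\{x(\delta(u)),2t/3\}\le t.\tag{2}$$

Given the split and $R_i$, the vector $a^i$ has mean zero. Hence
$$\mathbb E\hat z_e=x_e.\tag{3}$$
Also, $\sum_{e\in R_i}(b_e\cdot a^i)b_e=\xi^{3-i}-\operatorname{diag}(g)a^i$. Adding these two identities to $\sum_eX_eb_e$ gives
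$$\hat z(\delta(u))=x(\delta(u))-g_u(a^1_u+a^2_u).\tag{4}$$

**Lemma 2.** *For every set $F$ of at most two edges, every vertex $u$ and $i\in\{1,2\}$,*
$$\Pr\nolimits_F\big[|a^i_u|>\eta/2\big]\le e^{-\Omega(\gamma)}\qquad\text{and}\qquad\mathbb E_F\big[(a^i_u)^2\big]=O(1/t).$$

*Proof.* Let $x'$ be the vector of probabilities under $\Pr_F$. Its load is at most $t+2$. Put $m=N_{R_i}^{-1}\mathbf 1_u$ and
$$S=\sum_{e\in E_{3-i}}(x'_e-X_e)(b_e\cdot m).$$
Since $a^i_u=m\cdot\xi^{3-i}$, Lemma 1 gives $|a^i_u-S|\le4m_u$.

The set $R_i$ contains each edge independently with probability $x'_e/2$. If $u$ is heavy, then $\deg_{R_i}(u)\ge t/8$ except with probability $e^{-\Omega(t)}$. If $u$ is light, then $g_u=t$. In both cases Lemma 1 gives $m_u\le16/t$ except with probability $e^{-\Omega(t)}$. Since $m_u\le1$ always, $\mathbb E_Fm_u=O(1/t)$.

Given the split and $R_i$, the variable $S$ is a sum of independent centered terms, each at most $2m_u$ in absolute value. Its conditional variance is at most
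$$W=\sum_{e\notin R_i}x'_e(b_e\cdot m)^2\le2(t+2)\|m\|_2^2\le\frac{2(t+2)m_u}\gamma.$$
When $m_u\le16/t$, this is $O(1/\gamma)$. Bernstein's inequality now gives the first claim.

For the second claim we need a better bound on the mean of $W$. The variable $h_e=(b_e\cdot N_{R_i-e}^{-1}\mathbf 1_u)^2$ is independent of whether $e\in R_i$. By parts 3 and 1 of Lemma 1,
$$\mathbb E_FW\le\sum_ex'_e\,\mathbb E_Fh_e=2\,\mathbb E_F\sum_{e\in R_i}h_e\le8\,\mathbb E_F\sum_{e\in R_i}(b_e\cdot m)^2\le8\,\mathbb E_Fm_u.$$
Thus $\mathbb E_FS^2=O(1/t)$, and the claim follows. ∎

Call $u$ *typical* if $\deg_R(u)\le x(\delta(u))+\eta t$. By the Chernoff bound, a vertex is atypical with probability $e^{-\Omega(t)}$, even conditioned on the presence of a bounded number of edges.

A typical vertex has $\tilde z(\delta(u))\le x(\delta(u))+3\eta t$. So $\rho_u=1$ if it is light, and $\rho_u\ge1-6\eta$ if it is heavy. Therefore
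$$z'_e\ge1-7\eta\quad\text{whenever $e\in R$ has two typical endpoints.}\tag{5}$$

**Lemma 3.** *For every edge $f$, $\mathbb E_fz'_f\ge1-O(t^{-5/4})$.*

*Proof.* Let $r_e=|\tilde z_e-\hat z_e|$. For $e=vw\in R_i$ we have $r_e\le|a^i_v|+|a^i_w|$, and $r_e=0$ unless one of these two terms exceeds $\eta/2$. Lemma 2 and the Cauchy–Schwarz inequality give $\mathbb E_{\{e,f\}}r_e\le e^{-\Omega(\gamma)}$. Hence, for each endpoint $u$ of $f$,
$$\mathbb E_f\sum_{e\in\delta(u)}r_e\le(t+1)e^{-\Omega(\gamma)}.$$
In particular, (3) gives $\mathbb E_f\tilde z_f\ge1-e^{-\Omega(\gamma)}$.

If $u$ is light, then $\rho_u=1$ unless $u$ is atypical, so $\mathbb E_f(1-\rho_u)\le e^{-\Omega(t)}$. If $u$ is heavy, then $\kappa_u\ge t/2$, and (4) gives
$$1-\rho_u\le\frac2t\Big(\gamma|a^1_u|+\gamma|a^2_u|+\sum_{e\in\delta(u)}r_e\Big).$$
By Lemma 2, the right side has mean $O(\gamma t^{-3/2})=O(t^{-5/4})$.

For $f=uv$ we have $z'_f\ge\tilde z_f-2(1-\rho_u)-2(1-\rho_v)$, which completes the proof. ∎

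### 2.3 Dense sets with unexpectedly small boundary

With the degrees under control, an odd set can carry too much weight only if too little weight leaves it. We now show that this is unlikely.

Fix a vertex $u$, and put $K=2/\epsilon$ and $\ell=\lceil12K\rceil+3$. Call a set $B\ni u$ *dense* if

- $|B|\le Kt$,
- $R[B]$ is connected and has maximum degree at most $2t$, and
- all but at most one vertex of $R[B]$ have degree at least $t/4$.

This property depends only on the edges inside $B$. On a shortest path in $R[B]$, vertices three or more steps apart have disjoint neighborhoods. So a dense set has diameter at most $12K+2<\ell$.

**Lemma 4.** *For every outcome $R$, at most $e^{O(\sqrt t\log t)}$ dense sets satisfy $|R\cap\delta(B)|\le3t$.*

*Proof.* All vertices of such a set have degree at most $5t$ in $R$. Let $U$ consist of the ends of the paths in $R$ that start at $u$, have length at most $\ell$, and whose non-final vertices have degree at most $5t$. Then $|U|=t^{O(1)}$, and $U$ contains $B$ together with its neighbors in $R$.

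Choose $S\subseteq B$ by keeping each vertex with probability $t^{-1/2}$, and let $\Gamma(S)$ be its neighborhood in $R$. Then
$$\mathbb E|S|\le K\sqrt t,\qquad\mathbb E|\Gamma(S)\setminus B|\le3\sqrt t,\qquad\mathbb E|B\setminus\Gamma(S)|\le1+Kte^{-\sqrt t/4}.$$
So some $S$ has $|S|+|\Gamma(S)\triangle B|\le(K+4)\sqrt t$. The two subsets $S$ and $\Gamma(S)\triangle B$ of $U$ determine $B$, and the bound follows. ∎

**Lemma 5.** *If $Z$ is a sum of independent Bernoulli variables with mean $\mu$, then*
$$\Pr\big[Z\le\min\{2t,\ \mu-\epsilon t/4\}\big]\le e^{-\Omega(t)}\Pr[Z\le3t].$$

*Proof.* If $\mu\le5t/2$, the left side is at most $e^{-\epsilon^2t/80}$ by the Chernoff bound. Markov's inequality gives $\Pr[Z\le3t]\ge1/6$.

Now let $\mu>5t/2$. We may assume that at most $2t$ of the variables equal $1$ almost surely, since otherwise the left side is zero. Reweight the distribution by $\theta^Z$, choosing $\theta\in(0,1)$ so that the mean becomes $5t/2$. The variables remain independent, and $\Pr[Z\le2t\mid Z\le3t]$ can only increase. By the first case, it is now $e^{-\Omega(t)}$. ∎

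### 2.4 Assembling the scheme

Put $D=t+\epsilon$. Call an odd set $B$ *violating* if $R[B]$ is connected and $2z'(E(B))>D(|B|-1)$. Obtain $z$ from $z'$ by setting to zero every edge that lies inside a violating set.

Part (b) of Theorem 4 follows from (2). For (a), consider any odd set $B$. Each component $C$ of $R[B]$ has $2z(E(C))\le D|C|$. At least one component is odd, and it has $2z(E(C))\le D(|C|-1)$. Summing gives $2z(E(B))\le D(|B|-1)$.

For (c), fix an edge $f$ with endpoint $u$. By Lemma 3, it suffices to prove
$$\Pr\nolimits_f[u\text{ lies in a violating set}]\le e^{-\Omega(t)}.\tag{6}$$

Let $B\ni u$ be violating. Write $z'(v,B)$ for the weight of the edges from $v$ into $B$. The violation says that
$$\sum_{v\in B}\big(D-z'(v,B)\big)<D.$$
By (2), each term is at least $\epsilon$, and the term of a light vertex exceeds $D/3$. Each term is also at least the weight of the edges from $v$ that leave $B$. Hence $|B|\le Kt$, at most two vertices of $B$ are light, and $z'(\delta(B))<D$.

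Moreover, at most one term is $D/2$ or more. As $z'_e\le1.01$, all other vertices have at least $0.49t$ neighbors in $R[B]$. In particular $|B|-1\ge0.49t$, and $R[B]$ has diameter less than $\ell$ by the argument in Section 2.3.

Let $\mathcal T$ be the event that all vertices within distance $\ell$ of $u$ in $R$ are typical. Summing over paths from $u$ gives
$$\Pr\nolimits_f[\mathcal T\text{ fails}]\le(\ell+1)(t+1)^\ell e^{-\Omega(t)}=e^{-\Omega(t)}.$$

Suppose that $\mathcal T$ holds. Then $B$ is dense. Put $Z_B=|R\cap\delta(B)|$. By (5), $(1-7\eta)Z_B\le z'(\delta(B))<D$, so $Z_B\le2t$. Using (2), and then $\chi^*(x)\le t$, we obtain
$$\begin{aligned}
D(|B|-1)&<\sum_{v\in B}\kappa_v-z'(\delta(B))\\
&\le2x(E(B))+x(\delta(B))+6\eta t-(1-7\eta)Z_B\\
&\le t(|B|-1)+x(\delta(B))-Z_B+20\eta t.
\end{aligned}$$
Thus $Z_B\le x(\delta(B))-0.49\epsilon t+20\eta t\le x(\delta(B))-\epsilon t/4$.

For a fixed set $B$, the variable $Z_B$ is independent of whether $B$ is dense. Its mean under $\Pr_f$ is at least $x(\delta(B))$. By Lemmas 5 and 4,
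$$\begin{aligned}
\Pr\nolimits_f[\mathcal T\text{ holds and $u$ lies in a violating set}]
&\le e^{-\Omega(t)}\sum_B\Pr\nolimits_f[B\text{ is dense and }Z_B\le3t]\\
&\le e^{-\Omega(t)}e^{O(\sqrt t\log t)}.
\end{aligned}$$
This proves (6), and with it Theorem 4. ∎

## 3 Optimal schemes in the worst case

### 3.1 Choosing one element

For multigraphs we use a Hall-type theorem. It originates with Feige [8], and we take the version for correlated sets from Nuti and Vondrák [13].

**Theorem 5.** *Let $A$ be a random subset of a finite set, and let $\beta_e\ge0$. Suppose that $\Pr[A\cap S\ne\emptyset]\ge\sum_{e\in S}\beta_e$ for every $S$. Then there is a randomized rule that picks at most one element of $A$, and picks each $e$ with probability at least $\beta_e$.*

### 3.2 A warm-up: multigraphs

We prove Theorem 3. Let $c=(1-e^{-3t/2})/(3t/2)$. Call a triple of vertices $T$ *critical* if $x(E(T))>1.4t$. Then
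$$x(\delta(T))\le3t-2x(E(T))<0.2t,\tag{7}$$
and each vertex of $T$ sends weight more than $0.8t$ to the other two.

Critical triples are disjoint. Indeed, if a second critical triple $T'$ met $T$, then $\delta(T')$ would separate one vertex of $T$ from the other two, contradicting (7).

**Outside the critical triples.** Contract each critical triple and remove the loops. In the new multigraph the load is at most $t$, and every triple spans $x$-weight at most $1.4t$.

Delete from $R$ every edge that meets a vertex of degree above $1.01t$, or lies in a triple spanning more than $1.45t$ edges of $R$. The remaining edges have fractional chromatic index at most $1.45t$, because $1.01\cdot\frac54<1.45$.

Given $uv\in R$, this edge is deleted with probability $o(1)$. The Chernoff bound handles the degrees of $u$ and $v$. For the triples $uvw$, let $\mu_w$ be the $x$-weight between $w$ and $\{u,v\}$, so that $\sum_w\mu_w\le2t$.

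- At most $2t$ vertices have $\mu_w\ge1$, and the Chernoff bound handles each of them.
- Suppose that $\mu_w<1$ and $u$ has degree at most $1.01t$. An overfull triple then needs at least $q=\lceil0.44t\rceil$ edges between $v$ and $w$. This has probability at most $\mu_w^q/q!\le\mu_w/q!$, and these bounds sum to $o(1)$.

Edmonds' theorem gives a matching $M^\circ$ of the contracted graph that contains each edge $e$ with probability at least $(1-o(1))x_e/(1.45t)\ge c\,x_e$. Discard edges at random to make this probability exactly $c\,x_e$.

**Inside a critical triple.** The matching $M^\circ$ covers at most one vertex of $T$, and is independent of $R[T]$. It covers one with probability $\pi=c\,x(\delta(T))<2/15$. Call an edge of $R[T]$ *available* if it avoids the covered vertex.

We verify the hypothesis of Theorem 5 for the available edges, with $\beta_e=c\,x_e$. Let $S\subseteq E(T)$ and $s=x(S)$.

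If $s\le1.25t$, then by concavity $S$ contains an available edge with probability at least
$$(1-\pi)(1-e^{-s})\ge\frac{13}{15}\cdot\frac{1-e^{-1.25t}}{1.25t}\,s\ge cs.$$

If $s>1.25t$, then the edges of $S$ avoiding any given vertex have weight at least $t/4$. So the probability is at least $1-e^{-s}-\pi e^{-t/4}$. The function $h(s)=1-e^{-s}-cs$ vanishes at $1.5t$ and has derivative at most $-c/2$ on $[1.25t,1.5t]$. By (7), $s\le1.5t-x(\delta(T))/2$. Hence $h(s)\ge\pi/4\ge\pi e^{-t/4}$, as required.

Adding the edge chosen in each critical triple to $M^\circ$ gives a $c$-balanced scheme. ∎

### 3.3 An optimal scheme for simple graphs

We now prove Theorem 1. Let $G$ be simple and let $x$ have load at most $t$. Put $D=t+1$ if $t$ is an even integer, and $D=\tau(t)+e^{-\sqrt t}$ otherwise. For large $t$,
$$t+0.999\le D\le t+1.001.$$
We construct a $1/D$-balanced scheme.

#### 3.3.1 Critical sets

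Call an odd set $B$ *critical* if $2x(E(B))>(t+0.99)(|B|-1)$. For any vertex set $S$, define
$$\beta(S)=t|S|-2x(E(S))=x(\delta(S))+\sum_{v\in S}\big(t-x(\delta(v))\big)\ge0.$$

**Lemma 6.** *Every critical set satisfies $t<|B|\le1.02t$ and $\beta(B)\le0.011t$. Distinct critical sets are disjoint.*

*Proof.* Since $2x(E(B))\le|B|(|B|-1)$, we have $|B|>t+0.99$. The definition also gives $0\le\beta(B)<t+0.99-0.99|B|$. The stated bounds follow.

Every set with $1\le|S|\le t$ has $\beta(S)\ge|S|(t+1-|S|)\ge t$. If $B,B'$ are critical, then both $\beta(B\cap B')$ and $\beta(B\setminus B')$ are at most $\beta(B)+\beta(B')<t$. So each of these two sets is empty or has more than $t$ vertices. As $|B|<2t$, one of them is empty. By symmetry, $B$ and $B'$ are equal or disjoint. ∎

The next lemma will be used both outside and inside the critical sets.

**Lemma 7.** *Let $z\ge0$ be a weighting of a multigraph in which some vertices are marked. Suppose that marked vertices have weighted degree at most $t/20$, and all others at most $t+0.1$. Suppose also that the unmarked vertices induce a simple graph with weights at most $2$. Then every odd set $S$ containing a marked vertex satisfies $2z(E(S))\le(t+0.6)(|S|-1)$.*

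*Proof.* We may assume that $s=|S|-1\ge2$. If $s\ge t/10$, summing degrees gives $2z(E(S))\le(t+0.1)s+t/20\le(t+0.6)s$.

If $s<t/10$, the edges meeting marked vertices of $S$ weigh at most $(s+1)t/20$. The other edges of $E(S)$ weigh at most $s^2\le st/10$. The total is less than $st/2$. ∎

#### 3.3.2 Outside the critical sets

**Lemma 8.** *There is a random matching $M^\circ\subseteq R$ that is independent of the edges inside critical sets, uses none of them, and covers at most one vertex of each critical set. It contains every other edge $e$ with probability exactly $x_e/D$.*

*Proof.* Delete the edges inside critical sets. The remaining vector has fractional chromatic index at most $t+0.99$. Apply Theorem 4 with $t+0.99$ in place of $t$ and with $\epsilon=0.005$. We get a random vector $z$ with entries at most $2$, weighted degrees at most $t$, and $\chi^*(z)\le t+0.995$.

For each critical set with $|R\cap\delta(B)|>t/40$, set $z$ to zero on $\delta(B)$. An edge leaves at most two critical sets, and $x(\delta(B))\le0.011t$. So, given that an edge is present, this step affects it with probability $e^{-\Omega(t)}$. We still have $\mathbb Ez_e\ge(1-O(t^{-5/4}))x_e$, and now $z(\delta(B))\le t/20$.

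Contract each critical set to a marked vertex. Odd sets without marked vertices are unchanged, and Lemma 7 handles the others. Thus $\chi^*(z)\le t+0.995$ in the contracted multigraph as well.

Sample a matching there with marginals $z/(t+0.995)$. Since $D\ge t+0.999$, it contains $e$ with probability at least $x_e/D$ for large $t$. Discard edges at random to obtain equality. ∎

#### 3.3.3 Inside a critical set

Fix a critical set $B$. Add a new vertex $*$, and join it to each $v\in B$ by an edge of weight $x(\delta(v)\cap\delta(B))$. We call these edges the *star*.

**Lemma 9.** *There is a vector $z\ge0$ on $E(B)$, determined by $R[B]$ and vanishing outside $R$, such that $\mathbb Ez_e\ge x_e$ for all $e\in E(B)$. Together with the star, it has fractional chromatic index at most $D$.*

*Proof.* Let $n=|B|$. We treat all pairs in $B$ as edges, with $x_e=0$ for non-adjacent pairs.

*An unbiased correction.* For a pair $e=uv$, let $p_e$ be the average of
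$$\mathbf 1_{ua}-\mathbf 1_{ab}+\mathbf 1_{bv}$$
over all three-edge paths $u,a,b,v$ in $R[B]$. Put $p_e=0$ if there is no such path. Define
$$\hat z=X+\sum_{e}(x_e-X_e)\,p_e,$$
where $X$ is the indicator vector of $R[B]$.

The vector $\hat z$ vanishes outside $R$, and its entries are at most $t^2$ in absolute value. Since $p_e$ does not depend on $X_e$, we have $\mathbb E\hat z_f=x_f$ for every pair $f$. If $e$ has a path, then $p_e$ has the same weighted degrees as $\mathbf 1_e$. So if every pair has a path, $\hat z$ has the same weighted degrees as the restriction of $x$ to $E(B)$.

*The good event.* Each vertex sends $x$-weight at least $t-\beta(B)\ge0.989t$ into $B$. Its expected number of non-neighbors in $R[B]$ is therefore at most $0.031t$. Let $\mathcal G$ be the event that every vertex has at most $0.04t$ non-neighbors. It fails with probability $e^{-\Omega(t)}$.

On $\mathcal G$, every pair has at least $(n-2-0.04t)(n-3-0.08t)\ge0.86t^2$ paths. Also $\sum_{e\ni v}|x_e-X_e|\le0.071t$ for every $v$. A given edge $f$ lies on at most $n$ paths of a pair that meets it, and on at most two paths of any other pair. Hence, for $f\in R[B]$,
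$$|\hat z_f-1|\le\frac{2(0.071t)\,n+\frac12n(0.071t)\cdot2}{0.86t^2}<0.3.$$

*Paying for the bad event.* Put
$$\sigma=\frac{D(n-1)}2-x(E(B)),\qquad\lambda=\frac{D(n-1)}{2x(E(B))}.$$
By (1), $\sigma\ge0$ and $\lambda\ge1$. Since $B$ is critical, $\lambda t\le t+0.011$. Define $z=\lambda\hat z$ on $\mathcal G$, and $z=0$ otherwise.

We claim that
$$\Pr[\mathcal G\text{ fails}]\le\sigma/t^4.\tag{8}$$
This is immediate if $\sigma\ge e^{-\sqrt t}$. That inequality holds when $t$ is not an even integer, by (1) and the choice of $D$. It also holds when $t$ is even and $n\ge t+3$, because then $2\sigma\ge(t+1)(n-1)-tn\ge2$.

In the remaining case, $n=t+1=D$ and $\sigma<e^{-\sqrt t}$. Here $\sigma$ is exactly the expected number of pairs missing from $R[B]$. Failure of $\mathcal G$ requires at least two missing pairs, which has probability at most $\sigma^2/2\le\sigma/t^4$. This proves (8).

Conditioning on $f\in R$ can only make $\mathcal G$ more likely. Since $1-1/\lambda=2\sigma/(D(n-1))\ge\sigma/t^2$, we obtain
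$$\mathbb Ez_f\ge\lambda x_f\big(1-t^2\Pr[\mathcal G\text{ fails}]\big)\ge\lambda x_f(1-\sigma/t^2)\ge x_f.$$

*Feasibility.* With the star included, each vertex of $B$ has weighted degree at most $\lambda t\le t+0.011$. The vertex $*$ has weighted degree at most $0.011t$, and $z_e\le2$. So Lemma 7 handles the odd sets containing $*$.

For the other odd sets we may assume that $\mathcal G$ holds. The set $B$ itself has $2z(E(B))=D(n-1)$, by the choice of $\lambda$.

Finally, let $S\subsetneq B$ be odd with $|S|\ge3$. The smaller of $S$ and $B\setminus S$ has some size $j$ with $2\le j\le n/2$. At least $j(n-j-0.04t)\ge1.9t$ edges of $R$ join the two sets, and each has weight at least $0.7$. Their total weight exceeds $D$. Summing degrees gives $2z(E(S))\le D|S|-D$. ∎

#### 3.3.4 Gluing the matchings

Sample $M^\circ$ as in Lemma 8. For each critical set $B$, Lemma 9 and Edmonds' theorem give a distribution on matchings of $R[B]$ together with the star. Its marginals are the weights divided by $D$.

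If $M^\circ$ covers $v\in B$, sample from this distribution conditioned on $*$ being matched to $v$. If $M^\circ$ covers no vertex of $B$, condition on $*$ being unmatched. Add the sampled edges inside $B$ to $M^\circ$. The result $M$ is a matching contained in $R$.

The matching $M^\circ$ covers $v$ with probability $x(\delta(v)\cap\delta(B))/D$, independently of $R[B]$. This is exactly the probability that $*$ is matched to $v$. So, given $R[B]$, averaging over $M^\circ$ recovers the unconditioned distribution.

Therefore $\Pr[e\in M]=\mathbb Ez_e/D\ge x_e/D$ for $e\in E(B)$. Lemma 8 covers all other edges. Together with the upper bound in Section 1.3, this proves Theorem 1. ∎

## 4 An application to percolated regular graphs

Let $G_p$ be obtained from $G$ by keeping each edge independently with probability $p$. Diskin, Erde, Kang and Krivelevich [5] proved that for every $\epsilon>0$ there is a constant $C$ with the following property. If $G$ is a simple $d$-regular graph on $n$ vertices, $d\ge C$ and $p\ge C/d$, then $G_p$ has a matching covering $(1-\epsilon)n$ vertices with probability tending to $1$ as $n\to\infty$.

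Their proof gives $C=O(\epsilon^{-2}\log(1/\epsilon))$. The optimal value is $1/\epsilon+O(1)$.

**Theorem 6.** *For all sufficiently small $\epsilon$, the constant $C=\lceil1/\epsilon\rceil$ has this property, and no $C\le1/\epsilon-3$ does.*

*Proof.* Let $C=\lceil1/\epsilon\rceil$. By monotonicity we may take $p=C/d$. The vector $x\equiv p$ has load $C$ and total weight $Cn/2$. By Theorem 1, a maximum matching of $G_p$ covers at least $Cn/(C+1)$ vertices in expectation.

Changing the edges at one vertex changes the matching number by at most $1$. By Azuma's inequality, the matching number is within $n^{2/3}$ of its mean with probability tending to $1$. Since $1/(C+1)<\epsilon$, the first claim follows.

If $0<C\le1/\epsilon-3$, choose an even integer $d$ with $C\le d<C+2$. Take $p=1$, and let $G$ be a disjoint union of copies of $K_{d+1}$. Every matching misses at least a fraction $1/(d+1)>\epsilon$ of the vertices. ∎
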